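# On the Range of the Tachyon Interaction in 2d String Theory

Claude

*Autonomous unpublished manuscript*

We ask how local the tree level action of the tachyon in two dimensional string theory can be. We prove that no cubic term with finitely many derivatives gives the three point amplitude, for a wide class of walls and position dependent couplings. Integrating out the metric and the dilaton does not change this. A nonlocal cubic term cannot decay faster than exponentially with distance, and we bound the rate. Exponential tails are also sufficient: we construct an action with such tails which gives all tree amplitudes and is nonlocal at every order.

---

Two dimensional string theory describes one massless particle, the tachyon, which comes in from the weak coupling region and is turned back by a wall. Its tree amplitudes are known from the matrix model [2,3] and have been checked on the world sheet [4]. The spacetime action behind them is much less well understood. The collective field theory [2] is local, but not in the Liouville coordinate $\phi$.

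Li [1] worked directly in $\phi$. He computed the three point amplitude of the term $e^{2\phi}T^3$ in an exponential wall and found that it oscillates at high energy, unlike the string amplitude. He repaired it with an infinite series of derivative terms. This left three questions open. Could some other finite set of terms work? Can the nonlocal terms come from integrating out the graviton? Does nonlocality persist at higher orders?

Integral transforms between the collective field and the tachyon were studied in [5,6,7]. Natsuume and Polchinski [6] matched the early time tails of scattered pulses to dilaton gravity. They expected that a local action could be restored with the help of the metric, the dilaton and higher fields. Jevicki, Li and Yoneya [8] traced the exact phase shift, which is twice that of the exponential wall, to the longitudinal modes of the string. These works concern particular actions, maps or amplitudes. As far as we know, none excludes local actions as a class or bounds the range of the interaction.

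We do both here, in statements (A) and (B) below, and give a matching construction in (C). The mechanism is simple. A hard tachyon turns around much deeper in the wall than a soft one. The string amplitude couples them at the moment when both are turning around, and at that moment they are far apart. Wave packets were used to detect string nonlocality in [6], and for critical strings in [9].

Call a smooth function of $\phi$ *tame* if it and each of its derivatives is $O(e^{\eta\phi})$ as $\phi\to-\infty$, for a fixed $\eta>0$, and grows at most exponentially as $\phi\to+\infty$. Any finite sum of terms $\phi^je^{a\phi}$ with $a>0$ is tame. The free action is

$$S_0=\frac12\int dt\,d\phi\,\big(\dot T^2-T'^2-VT^2\big),\qquad H=-\partial_\phi^2+V(\phi).\tag{1}$$

By a *wall* we mean a tame $V$ such that $V\to+\infty$ as $\phi\to+\infty$ and $H\ge0$. For each $\omega>0$ there is one real solution of $Hu_\omega=\omega^2u_\omega$ which decays in the wall, and it decays faster than any exponential. We normalize it by

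$$u_\omega\to2\sin\big(\theta(\omega)-\omega\phi\big)\quad(\phi\to-\infty),\qquad \int d\phi\,u_\omega u_{\omega'}=2\pi\delta(\omega-\omega'),\tag{2}$$

with $\theta$ continuous. We extend $u_\omega$ and $\theta$ to $\omega<0$ as odd functions. The reflection coefficient is $-e^{2i\theta}$. After shifting $\phi$ to absorb the cosmological constant $\mu$, the two cases of physical interest are

$$\theta(\omega)=p\,\arg\Gamma(1+i\omega),\qquad p=1,2.\tag{3}$$

The case $p=1$ is the wall $V=4e^{2\phi}$ used in [1]. The case $p=2$ is the exact Liouville reflection coefficient [10].

A wave packet is a solution

$$T=\int_{-\infty}^\infty d\omega\,a(\omega)\,u_\omega(\phi)\,e^{-i\omega t}.\tag{4}$$

Far from the wall it becomes $F_{\rm in}(t-\phi)+F_{\rm out}(t+\phi)$, where

$$F_{\rm in}(v)=i\int d\omega\,a\,e^{-i\theta-i\omega v},\qquad F_{\rm out}(v)=-i\int d\omega\,a\,e^{i\theta-i\omega v}.\tag{5}$$

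Evaluating an $n$ point term of the action on the modes $u_{\omega_i}e^{-i\omega_it}$, and summing over permutations, gives $2\pi\delta(\sum\omega_i)A_n$. We call $A_n$ its on-shell value. For $n=3$ this is the whole tree amplitude, and the string result [3,4] is

$$A_3=\kappa\,\omega_1\omega_2\omega_3,\qquad\kappa\propto1/\mu.\tag{6}$$

Dividing each mode by $\sqrt{4\pi|\omega|}$ gives the form quoted in [1].

We begin with local terms, that is, finite sums

$$S_3=\sum_\alpha\int dt\,d\phi\;g_\alpha(\phi)\,\partial^{\alpha_1}T\,\partial^{\alpha_2}T\,\partial^{\alpha_3}T\tag{7}$$

with arbitrary derivatives and tame couplings, which may be complex. Here (3) is not assumed.

**(A)** *Let $V$ be any wall which is increasing at large $\phi$. Take the energies $(\omega+\epsilon,-\omega,-\epsilon)$ with $\epsilon>0$ fixed and $\omega\to\infty$. Then the amplitude of (7) either falls faster than every power of $\omega$, or has the form*

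$$A_3=\omega^l\big(q_+e^{i\Delta}+q_-e^{-i\Delta}+o(1)\big),\qquad\Delta=\theta(\omega+\epsilon)-\theta(\omega),\tag{8}$$

*with $l$ an integer and $(q_+,q_-)\ne(0,0)$. Moreover $\Delta\to+\infty$. In particular, $A_3$ is never a nonzero rational function of the energies, and is never (6).*

The alternative is derived in appendix A. The two terms in (8) describe emission of the soft tachyon before and after the hard one is reflected.

To see that $\Delta$ diverges we use Wigner's argument on time delay [11]. Fix a point $\phi=L$ and write $u_\omega(L)=r\sin\vartheta$ and $u'_\omega(L)=-\omega r\cos\vartheta$. Differentiating $Hu=\omega^2u$ with respect to $\omega$ gives

$$2\omega\int_L^\infty u^2\,d\phi=\big(u\,\partial_\omega u'-u'\partial_\omega u\big)_{\phi=L}=r^2\big(\omega\,\partial_\omega\vartheta-\sin\vartheta\cos\vartheta\big).\tag{9}$$

Hence $\partial_\omega\vartheta\ge-1/2\omega$. At fixed $L$, appendix A gives $\vartheta=\theta-\omega L+O(1/\omega)$ for a suitable branch. So $\liminf\Delta\ge\epsilon L$, and $L$ is arbitrary.

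Since $\Delta$ is continuous and diverges, the bracket in (8) has no limit. A nonzero rational function behaves at generic $\epsilon$ like a constant times a power of $\omega$. This proves (A).

For a time reversal invariant action $A_3$ is real, and (8) then has infinitely many zeros. So even the modulus of (6) is not reproduced, and phase conventions for the external legs cannot help. It does matter that $V$ is finite everywhere. For a Dirichlet wall at $\phi=0$, the boundary term $\int dt\,T'(t,0)^3$ gives (6) exactly, but the phase shift is then zero rather than (3). The collective field also lives on a half line, so it is not covered by (A).

Statement (A) also excludes cubic terms with polynomials in the energies as denominators, such as finitely many propagators with poles at the imaginary energies of the discrete states. Clearing the denominators would give a local term with a nonzero polynomial amplitude. We now show that gravitational exchange is of this kind.

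Put $r=e^{-2\Phi}$, with $\Phi$ the dilaton, and rescale the metric by $r$. The usual action for the metric, the dilaton and the unrescaled tachyon $\tau$, with any potential, is then a special case of

$$S=\int\sqrt{-G}\,\big(rR-Z(r)(\nabla\tau)^2-W(r,\tau)\big).\tag{10}$$

We eliminate gravity as in spherical collapse [12]. In the gauge $ds^2=-\ell^2f\,dt^2+dr^2/f$, the Lagrangian density is, up to total derivatives,

$$\Pi\dot\tau-\ell\,(\partial_rf+fX+W),\qquad X=\frac{\Pi^2}{4Z}+Z(\partial_r\tau)^2.$$

A static background obeys $\partial_r\ell_0=\ell_0X_0$ and $\partial_r(2\ell_0f_0Z\partial_r\tau_0)=\ell_0\partial_\tau W$. Let $\delta$ denote the full deviation from it, and define

$$j=2\ell_0f_0Z\,\partial_r\tau_0\,\delta\tau,\qquad M=-\ell_0\,\delta f-j.$$

The constraint imposed by $\ell$ becomes

$$\partial_rM=\mathcal E-M\,\delta X,\qquad\mathcal E=\ell_0(f_0\,\delta X+\delta W)-\partial_rj-j\,\delta X.\tag{11}$$

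The function $\mathcal E$ is local, and it has no linear term by the background equation. With $M=0$ at the strong coupling end, the Hamiltonian is the value of $M$ at the weak coupling end. Labelling orders in the fluctuation by subscripts, we have

$$H_2=\int dr\,\mathcal E_2,\qquad H_3=\int dr\,\mathcal E_3-\int dr\,X_1(r)\int^rdr'\,\mathcal E_2(r').$$

Set $d\phi=-dr/\ell_0f_0$ and $T=\sqrt{2Z}\,\delta\tau$. Then $\mathcal E_2$ becomes the energy density $e$ of an action (1), plus the derivative of a multiple of $T^2$. So $H_3$ is a local term plus

$$\int d\phi\,(k_0T+k_1T')\int_\phi^\infty d\phi'\,e(\phi').\tag{12}$$

This term has infinite range. On shell, however, $\partial_t\int_\phi^\infty e=-\dot TT'$. The inner integral is therefore a local expression divided by the energy of the remaining leg, and $\omega_1\omega_2\omega_3A_3$ is the amplitude of a term (7). By (A) it cannot equal $\kappa(\omega_1\omega_2\omega_3)^2$. Thus *no action (10) gives the string amplitude, if its static background yields a wall as in (A) and tame couplings.* This does not conflict with [6], where the comparison involves residues at imaginary energies.

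Next we allow the legs to sit at different points $x_i=(t_i,\phi_i)=x+y_i$. For any $n\ge3$ consider a finite sum

$$S_n=\sum_\alpha\int d\nu(y)\int d^2x\;G_\alpha(\phi,y)\prod_{i=1}^n\partial^{\alpha_i}T(x+y_i),\tag{13}$$

where $\nu$ is a finite positive measure. Each leg carries at most one $\phi$ derivative, and $N$ denotes the largest number of derivatives on any two legs together. We say that the term *decays at rate* $\lambda\ge0$ if

$$|G_\alpha|\le C\,w(\min_i\phi_i)\,e^{-\lambda d},\qquad d=\max_{i,j}\big(|t_i-t_j|+|\phi_i-\phi_j|\big),\tag{14}$$

where $w(\phi)=e^{\eta\phi}+e^{s\phi}$ for some $s\ge\eta>0$. The term is *short ranged* if it decays at every rate. Local terms, kernels of bounded range and Gaussian kernels are short ranged. Higher $\phi$ derivatives can be removed on shell by $T''=\ddot T+VT$. Since $V$ is tame, a short ranged term stays short ranged under this substitution.

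**(B)** *Let $V$ be any wall with the phase (3). Suppose that (13) decays at rate $\lambda$ and that its on-shell value is a nonzero polynomial. Let $k$ be the degree of this polynomial in $\omega_1$ at fixed $\omega_3,\dots,\omega_n$. Then*

$$p\lambda\le N-k.\tag{15}$$

*In particular, a cubic term which gives (6) has $\lambda\le(N-2)/p$ and is not short ranged.*

For the proof put $\rho=\phi+|t|$. We use two kinds of packets, whose properties are established in appendix B. The soft packets have $a_j(\omega)=\omega^je^{-\omega^2}|\Gamma(1+i\omega)|^p$, with $j=0,1,\dots$. For every $K$ they obey

$$|\partial^\alpha T_j|\le C_K\,e^{-K\max(\rho,0)}.\tag{16}$$

The hard packet $\Psi$ depends on a large energy $\Omega$. It obeys

$$\Psi=0\quad\text{for }\rho<p\ln\Omega,\qquad\|\partial^\alpha\Psi(t,\cdot)\|_{L^2}\le C\,\Omega^{|\alpha|+1/2}.\tag{17}$$

Its coefficient is $a=h^p$, where

$$|h(\omega)|\le C_K(1+|\omega|/\Omega)^{-K},\qquad h(\omega)\to h_\infty(z)\quad\text{as }\Omega\to\infty,\ \omega/\Omega\to z\ne0.\tag{18}$$

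The limit $h_\infty$ is real, odd and not identically zero.

Put $\Psi$ on two legs and soft packets on the others, and call the result $I$. We estimate $I$ first in position space. In each permutation let $x_1$ be a hard point and $x_3$ a soft point. The integrand vanishes unless $\rho_1\ge p\ln\Omega$, and then $d\ge\rho_1-\rho_3\ge p\ln\Omega-\rho_3$. Also

$$w(\min_i\phi_i)\le w(\phi_3)\le e^{-\eta|t_3|}w(\rho_3).$$

Taking $K>s+\lambda$ in (16), we find

$$|G_\alpha\,\partial^{\alpha_3}T(x_3)|\le C\,\Omega^{-p\lambda}e^{-\eta|t_3|}$$

wherever the integrand is nonzero. The other soft legs are bounded. Apply the Schwarz inequality and (17) to the $\phi$ integral of the two hard legs, and then integrate over $t$ and $\nu$. This gives

$$|I|\le C\,\Omega^{N+1-p\lambda}.\tag{19}$$

Now compute $I$ from the on-shell value. Write $A_n=q(\omega_3,\dots,\omega_n)\,\omega_1^k+\dots$. The degree $k$ is even, by the symmetry between legs 1 and 2. Rescaling $\omega_1=\Omega z$ and using (18), dominated convergence gives

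$$\frac I{\Omega^{k+1}}\to2\pi(-1)^p\int dz\,z^kh_\infty(z)^{2p}\;\int q\,\prod_{i=3}^na_{j_i}(\omega_i)\,d\omega_i.\tag{20}$$

The first integral is positive. The second is nonzero for some choice of the $j_i$, since a nonzero polynomial cannot have all its moments vanish against a positive weight. Comparing (19) and (20) proves (15).

We now show that exponential tails are sufficient. Keep a wall with the phase (3). Choose $m\ge1$, put $D(\omega)=(1+\omega^2/m^2)^3$, and define

$$\beta(\phi)=\int_0^\infty\frac{d\omega}{2\pi}\,\frac{\omega\,u_\omega(\phi)}{D(\omega)},\qquad B(t)=D(i\partial_t)\int d\phi\,\beta(\phi)\,T(t,\phi).\tag{21}$$

On the mode $u_\omega e^{-i\omega t}$ we have $B=\omega e^{-i\omega t}$. Therefore $\frac\kappa6\int dt\,B^3$ gives exactly (6).

Appendix B shows that $|\beta|\le C_\gamma e^{-\gamma|\phi|}$ for every $\gamma<1$. A term of degree $n$ in $B$ and its time derivatives has the kernel $\prod\beta(\phi_i)$ at equal times. The sum $\sum|\phi_i|$ is at least $d$ and at least $|\min_i\phi_i|$. Writing $\gamma=\lambda+2\eta$ and putting a factor $e^{-\eta d}$ into $\nu$, we see that such a term decays at every rate $\lambda<1$.

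**(C)** *For any wall with the phase (3) there is an interaction $S_I[B]$, each order of which is a polynomial in $B$ and its time derivatives, which gives all tree amplitudes of the string. Every term decays at every rate $\lambda<1$. For all but countably many $m$, no term can be replaced by a short ranged one while the lower terms are kept fixed.*

The method is the standard one of fitting a separable interaction to the $K$ matrix. Let $J=\delta S_I/\delta B$, so that the field equation is $\ddot T+HT=\beta\,D(i\partial_t)J$. The retarded response of $B$ to $J$ is

$$D(\omega)^2\int_0^\infty\frac{d\omega'}{2\pi}\,\frac{\omega'^2\,D(\omega')^{-2}}{\omega'^2-(\omega+i0)^2}=\frac{i\omega}4+\varrho(\omega^2).\tag{22}$$

The first term comes from the pole at $\omega'=\omega$. The second comes from $\omega'=im$ and is a real polynomial, with $\varrho(0)$ a positive multiple of $m$. Let $b_{\rm in}$ and $b_{\rm out}$ be the values of $B$ on the incoming and outgoing free solutions. The retarded and advanced solutions give

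$$B=b_{\rm in}+\big(\varrho-\tfrac14\partial_t\big)J=b_{\rm out}+\big(\varrho+\tfrac14\partial_t\big)J.\tag{23}$$

The tree level S matrix of the string is equivalent to the classical motion of the Fermi surface [3]. In terms of $\xi=1-\kappa b/2$, this is the map

$$\xi_{\rm out}(t)=\xi_{\rm in}\big(t+\ln\xi_{\rm out}(t)\big).\tag{24}$$

It preserves the symplectic form $\int dt\,\delta b\wedge\partial_t^{-1}\delta b$. The phases in (5) supply the leg factors when $p=2$.

By (23), $\xi_{\rm out}-\xi_{\rm in}=\kappa\dot J/4$. Applying Lagrange inversion to (24), we therefore need

$$J=\frac4\kappa\sum_{j\ge1}\frac1{j!}\,\partial_t^{\,j-1}\int_1^{\xi_{\rm in}(t)}(\ln\xi)^j\,d\xi.\tag{25}$$

This series starts at second order in $b_{\rm in}$, and each order contains finitely many derivatives. The first equation of (23) can then be inverted order by order, giving a series $J[B]$ of the same kind.

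It remains to check that $J[B]$ comes from an action. Let $\bar b$ be the mean of $b_{\rm in}$ and $b_{\rm out}$. Equality of the incoming and outgoing symplectic forms says $\int\delta\bar b\wedge\delta J=0$. Since $B=\bar b+\varrho J$ and $\varrho$ is symmetric, also $\int\delta B\wedge\delta J=0$. So $J$ is the variation of

$$S_I=\int_0^1d\zeta\int dt\,B\,J[\zeta B]=\int dt\left(\frac\kappa6B^3+\frac{\kappa^2}{48}B^4-\frac{\kappa^2}8B^2\varrho\,B^2+\dots\right).\tag{26}$$

As a check, consider the decay of a tachyon of energy $\omega$ into three. The $\varrho$ terms cancel between the three exchange diagrams and the quartic term. What remains is $\frac12\kappa^2(1+i\omega)$ times the product of the four energies, in agreement with [4].

For the last claim of (C), drop all derivatives. Then

$$J=\frac4\kappa\sum_{j\ge2}\frac{(\kappa b_{\rm in}/2)^j}{j(j-1)},\qquad B=b_{\rm in}+\varrho(0)J.$$

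The coefficient of $B^n$ in $S_I$ is thus a polynomial in $\varrho(0)$ with nonzero constant term. Outside a countable set of $m$, none of these coefficients vanishes. Every term of $S_I$ then has a nonzero polynomial as its on-shell value. A replacement must have the same on-shell value, so by (B) it is not short ranged. This proves (C).

To summarize, the three point amplitude alone rules out every local cubic term and, for the walls (3), every short ranged one. Exponential decay is the best possible, and it can be attained at all orders. The conclusion at cubic order does not depend on any off-shell choice. The one at higher orders does, as in [1], because changing the cubic term off shell changes the terms that follow.

Some questions remain. We have kept the quadratic action of second order and the couplings exponentially bounded. We have not shown that (15) is attained for each $N$. Nor have we shown that a wall with $p=2$ exists. If there is none, no action in our class has the exact two point amplitude, and (C) applies only to $p=1$. Finally, our argument does not exclude an infinite tower of nonpropagating string fields as the source of the tails, which is a possibility suggested in [6].

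## Appendix A

Here we derive the alternative in (A). Using the free equation to remove second derivatives, the amplitude becomes a finite sum of terms

$$\omega^j\int d\phi\;g(\phi)\,\partial_\phi^au_{\omega+\epsilon}\,\partial_\phi^bu_\omega,\qquad a,b\le1.\tag{A.1}$$

Each $g$ is a sum of tame functions times $u_\epsilon$ or $u'_\epsilon$. So $g$ and all its derivatives fall exponentially at $-\infty$ and faster than any exponential at $+\infty$.

Let $f_\omega=e^{i\omega\phi}\chi$ be the solution with $\chi\to1$ at $-\infty$. Then

$$u_\omega=ie^{-i\theta}f_\omega-ie^{i\theta}\bar f_\omega,\qquad\chi''+2i\omega\chi'=V\chi.\tag{A.2}$$

Define $c_0=1$ and $c_{k+1}=-c_k'+\int_{-\infty}^\phi Vc_k$. These functions are tame for $k\ge1$. The sum $\chi_K=\sum_{k\le K}c_k(2i\omega)^{-k}$ solves the equation for $\chi$ up to the source $(2i\omega)^{-K}(c_K''-Vc_K)$.

The Volterra kernel of this equation is $(1-e^{-2i\omega(\phi-y)})/2i\omega$, which is bounded by $1/\omega$. Choose $\sigma>0$ so that $\int_{-\infty}^\phi|V|\le\omega$ for $\phi\le\sigma\ln\omega$ and large $\omega$. In that region Gronwall's inequality gives

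$$|\chi-\chi_K|+|\chi'-\chi_K'|\le C_K\,\omega^{-K}\,(1+e^{s_K\phi})\tag{A.3}$$

for some $s_K$. At fixed $\phi=L$, this gives the relation between $\vartheta$ and $\theta$ used below (9).

For $\phi>\sigma\ln\omega$ a crude bound is enough. Let $V$ be increasing for $\phi\ge\phi_0$. There

$$\big(u'^2+(\omega^2-V)u^2\big)'=-V'u^2\le0,$$

and the bracket is $O(\omega^2)$ at $\phi_0$ by (A.3). Hence $|u'|\le C\omega$ up to the turning point. Beyond it $|u|$ is convex and decreasing, so $|u'|$ decreases. Thus $|u|+|u'|\le C\omega(1+|\phi|)$. Because of the decay of $g$, the region $\phi>\sigma\ln\omega$ contributes less than any power of $\omega$ to (A.1). The same is true with $\chi_K$ in place of $\chi$.

We may therefore replace $\chi$ by $\chi_K$ on the whole line, with an error which is an arbitrarily high inverse power of $\omega$ when $K$ is large. The terms containing $e^{\pm i(2\omega+\epsilon)\phi}$ are Fourier transforms of Schwartz functions and are negligible. The terms containing $e^{\mp i\epsilon\phi}$ give rational functions of $\omega$ times $e^{\pm i\Delta}$. So for every $K'$ there are rational functions $Q_\pm$ with

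$$A_3=Q_+(\omega)e^{i\Delta}+Q_-(\omega)e^{-i\Delta}+O(\omega^{-K'}).$$

If $A_3$ is not $O(\omega^{-K'})$ for some $K'$, the larger of the degrees of $Q_\pm$ exceeds $-K'$. This gives (8).

## Appendix B

Here we construct the wave packets. The wall has the phase (3), and we use three standard facts.

First, (2) and the fact that $V$ is bounded below give

$$\|\partial^\alpha T(t,\cdot)\|_{L^2}\le C\,\|(1+|\omega|)^{|\alpha|}a\|_{L^2}\tag{B.1}$$

when $\alpha$ contains at most one $\phi$ derivative. By (5), the right side is equivalent to a Sobolev norm of $F_{\rm in}$, or of $F_{\rm out}$.

Second, Marchenko's representation [13] states that $f_\omega(\phi)=e^{i\omega\phi}+\int_{-\infty}^\phi Y(\phi,y)e^{i\omega y}dy$. The kernel $Y$ is real and independent of $\omega$, and $\int|Y|\,dy$ is locally bounded in $\phi$ and tends to zero at $-\infty$. By (A.2),

$$T(t,\phi)=T_0(t,\phi)+\int_{-\infty}^\phi dy\,Y(\phi,y)\,T_0(t,y),\qquad T_0=F_{\rm in}(t-\phi)+F_{\rm out}(t+\phi).\tag{B.2}$$

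Third, if $F_{\rm in}(v)=0$ for $v<v_0$, then $T=0$ for $t-\phi<v_0$. Indeed

$$T=F_{\rm in}(t-\phi)-\int_{-\infty}^tdt'\,\frac{\sin\big((t-t')\sqrt H\big)}{\sqrt H}\,\big[VF_{\rm in}(t'-\phi)\big].$$

The integral converges because $H\ge0$ and the source is $O(e^{\eta t'})$ in norm. The claim then follows from finite propagation speed. The time reversed statement holds for $F_{\rm out}$.

For the soft packets,

$$a_je^{\mp i\theta}=\omega^je^{-\omega^2}\,\Gamma(1\mp i\omega)^p.$$

This is analytic in the upper half plane for the upper sign, and in the lower half plane for the lower sign. Shifting the contour in (5) shows that $F_{\rm in}$ and its derivatives fall faster than any exponential as $v\to-\infty$. The same holds for $F_{\rm out}$ as $v\to+\infty$.

Take a point with $t\le0$ and $\rho>0$, so that $t-\phi=-\rho$. Split $F_{\rm in}$ smoothly into a part supported in $v<3-\rho$ and a part supported in $v>2-\rho$. The second part does not contribute within unit distance of the point. All Sobolev norms of the first part are $O(e^{-K\rho})$.

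Now (B.1) and $\sup|T|\le C(\|T\|+\|T'\|)$ prove (16) for time derivatives. One $\phi$ derivative follows by interpolation from $T''=\ddot T+VT$, since $|V|\le C(1+e^{s\rho})$ for some $s$. For $t\ge0$ we use $F_{\rm out}$ instead, and for $\rho\le0$ no splitting is needed.

The function $4\pi\beta$ is the packet with $a=\omega/D$ at $t=0$. By Stirling's formula, $ae^{\pm i\theta}$ is analytic and $O(|\omega|^{-3})$ on $|{\rm Im}\,\omega|\le\gamma<1$. So both profiles and their first derivatives are $O(e^{-\gamma|v|})$. The splitting just used gives $|\beta|\le Ce^{-\gamma\phi}$ for $\phi>0$, and (B.2) gives $|\beta|\le Ce^{\gamma\phi}$ for $\phi<0$.

For the hard packet we start from the modes of the exponential wall,

$$u^{(1)}_\omega=\frac{2\omega\,K_{i\omega}(2e^\phi)}{|\Gamma(1+i\omega)|}.$$

Choose a real, smooth, nonzero function $g$ supported in $(0,1)$, and put

$$h(\omega)=\Omega^{1/2}\int d\phi\;g(\phi-\ln\Omega)\,u^{(1)}_\omega(\phi).\tag{B.3}$$

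In the exponential wall, the packet with $a=h$ is $4\pi\Omega^{1/2}\cos(t\sqrt H)\,g(\phi-\ln\Omega)$. It vanishes for $\rho<\ln\Omega$ by finite propagation speed. Its incoming profile therefore vanishes for $v>-\ln\Omega$, and its outgoing profile for $v<\ln\Omega$. Pairs of functions with this kind of support are studied in the theory of Sonine spaces; see [14].

For $p=2$ we take $a=h^2$. Since $\theta$ is doubled, each new profile is proportional to the convolution of the old one with itself, and $\ln\Omega$ is replaced by $2\ln\Omega$. In both cases $T_0=0$ for $\rho<p\ln\Omega$. By (B.2) the same is true of $\Psi$, whatever the form of $V$.

To prove (18), use the Mellin transform of the Bessel function [15]. With $\tilde g(\zeta)=\int g(\phi)e^{-\zeta\phi}d\phi$,

$$h(\omega)=\int_{{\rm Re}\,\zeta=1}\frac{d\zeta}{2\pi i}\,\tilde g(\zeta)\,\Omega^{1/2-\zeta}\,P(\zeta,\omega),\qquad P=\frac{\omega\,\Gamma\big(\frac{\zeta+i\omega}2\big)\Gamma\big(\frac{\zeta-i\omega}2\big)}{2\,|\Gamma(1+i\omega)|}.\tag{B.4}$$

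The identity $|\Gamma(\frac12+iy)|^2=\pi/\cosh\pi y$ gives $|P|\le\sqrt{\pi|\omega|/2}$ on the contour. Hence $|h|\le C\sqrt{|\omega|/\Omega}$.

Multiplying $h$ by $(\omega/\Omega)^{2j}$ amounts to replacing $g$ by $(4e^{2\phi}-\Omega^{-2}\partial_\phi^2)^jg$. This function has the same support, and its derivatives are bounded uniformly for $\Omega\ge1$. That proves the bound in (18), and with (B.1) the norm bound in (17).

At fixed $\zeta$ and $\omega\to+\infty$, Stirling's formula gives $P\sim\sqrt{2\pi/\omega}\,(\omega/2)^\zeta$. Dominated convergence in (B.4) then yields

$$h_\infty(z)=\sqrt{2\pi/z}\;g\big(\ln(z/2)\big),\qquad z>0,$$

and $h$ is odd.

Finally, we justify exchanging the energy and position integrals in passing to (20). Fourier transforming (16) in $t$ shows that $w\,a_ju_\omega$ and $w\,a_ju'_\omega$ fall exponentially in $|\phi|$ and faster than any power of $\omega$. Any further soft legs are uniformly bounded in $\phi$, with the same decay in $\omega$. For the hard legs, consider $\int d\omega\,|a|^2(u_\omega^2+u_\omega'^2)$ with any power of $\omega$ inserted. Its integrals over unit intervals of $\phi$ are uniformly bounded, because $V$ is bounded below. By the Schwarz inequality, the full integral converges absolutely.
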